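\documentclass[aps,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Transpiling with Imperfect Gates:\\ Dimension-Free Stability of the Pentagon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the pentagon equation as an approximate rewriting rule for quantum circuits. We show that a two-qudit gate which satisfies the equation up to a small error $\eps$ in operator norm lies within $3\eps+O(\eps^2)$ of an exact unitary solution. All constants are independent of the dimension of the qudits, and the linear rate is optimal. We also show that exact solutions closer than a universal constant differ by a change of basis. Together with the Baaj--Skandalis classification, this describes all gates to which the rule applies with small error. For qubits, they are the gates near the identity or near a CNOT in a rotated basis.
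\end{abstract}

\maketitle

\section{Introduction}

Noise restricts the number of two-qubit gates that present-day quantum computers can apply in sequence. Sparse connectivity makes matters worse, since distant qubits must be brought together with SWAP gates. Transpilers therefore search for subcircuits that can be exchanged for shorter ones. Algebraic identities are a good source of such exchanges. For example, the Yang--Baxter equation and related turnover rules compress circuits for the simulation of spin chains \cite{Gulania,Camps}.

Aravanis, Korpas and Marecek \cite{AKM} proposed to use the pentagon equation for this purpose. If a gate $T$ solves it, three copies of $T$ and two SWAP gates can be exchanged for two nearest-neighbor copies of $T$. They tested the $A$ gate of Ref.~\cite{Zhang} and the Heisenberg evolution operator, found only scalar solutions, and left the search for useful gates open.

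Exact solutions are well understood. Baaj and Skandalis \cite{BS} showed that every finite-dimensional unitary solution comes from a finite quantum group; see also \cite{BBS}, and \cite{Militaru,CJ} for algebraic and set-theoretic counterparts. A transpiler, however, works to a tolerance and needs only an approximate identity. One might hope that approximate solutions form a much richer class, at least for qudits of large dimension.

In this note we show that they do not. \emph{Every gate that solves the pentagon equation up to $\eps$ is within $O(\eps)$ of an exact solution, with a constant independent of the dimension} (Theorem~\ref{thm:main}). The exact solution is obtained by an explicit, quadratically convergent iteration.

The closest earlier results are of three kinds.
\begin{itemize}
\item Ocneanu rigidity \cite{ENO,KitaevAnyons} and the finiteness theorems of \c{S}tefan \cite{Stefan} and Blanchard \cite{Blanchard} concern exact solutions of a given size. In a fixed dimension, compactness also shows that approximate solutions are near exact ones, but with no control as the dimension grows.
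\item Approximate representations of amenable groups and algebras are uniformly stable \cite{Kazhdan,Johnson}. Brannan, Matsuda and S\'eguin \cite{BMS} recently extended this to compact and amenable discrete quantum groups. There the quantum group is exact and given in advance. Here it has to be produced from the gate.
\item Kitaev \cite{KitaevApprox} proved that finite-dimensional approximate $C^*$-algebras are close to exact ones, with universal constants. That theorem does not involve a coproduct, and we do not use it.
\end{itemize}
To our knowledge, no dimension-free stability theorem for the pentagon equation was known.

We borrow two ideas. One is error reduction by a Newton iteration, as in \cite{Kazhdan,Johnson}. The other is to contract a deformation complex with partial traces, as in the proof of Ocneanu rigidity in \cite[App.~E]{KitaevAnyons}. Both need an invariant average, which an approximate solution does not come with. Our main step, Proposition~\ref{prop:mix}, shows that the ordinary trace is automatically such an average, up to $4\eps$.

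Section~\ref{sec:setup} sets up notation and a lemma on almost idempotent maps. Section~\ref{sec:pent} recalls the pentagon equation and its exact solutions. Section~\ref{sec:results} contains the theorems, their proofs and the consequences for transpiling.

\section{Algebraic setup}\label{sec:setup}

Let $V$ be a finite-dimensional complex Hilbert space and $M=\mathrm{End}(V)$. A \emph{gate} is a unitary $T\in M\otimes M$. Subscripts indicate tensor legs, so $x_1=x\otimes1$ and $T_{12}=T\otimes 1$. We write $\tau$ for the normalized trace and $\tau_i$ for the normalized partial trace over leg $i$. The operator norm is $\|X\|=\|X\|_\infty$, and $\|X\|_p=\tau(|X|^p)^{1/p}$.

Partial traces are contractions for these norms, and $X\mapsto X\otimes 1$ is an isometry. For unitaries $W,W'$ we have
\begin{equation}\label{eq:Ad}
\|WXW^*-W'XW'^*\|_p\le2\|W-W'\|\,\|X\|_p .
\end{equation}
For a linear map $\Lambda$ on $M$, we denote by $\Lambda^\dagger$ its adjoint for $\langle x,x'\rangle=\tau(x^*x')$. The norm $\|\Lambda\|_{\cb}$ is the supremum, over all ancillas, of the norm of $\Lambda\otimes\id$ induced by the operator norm. The completely depolarizing channel is $\Pi(x)=\tau(x)1$.

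All constants, including those in $O(\cdot)$, are independent of $V$ and $T$. Likewise, $o(1)$ is a quantity bounded by a universal function of $\eps$ that vanishes at $0$ and is continuous there.

\subsection*{Standard gates and the $A$ gate}

On $V=\mathbb C^N$, the gate $\mathrm{SUM}$ sends $|g,h\rangle$ to $|g,g+h \bmod N\rangle$. For $N=2$ it is CNOT. The $A$ gate \cite{Zhang} is
\[
A=\exp\tfrac{i}{2}\big(c_1\,\sigma_x\otimes\sigma_x+c_2\,\sigma_y\otimes\sigma_y+c_3\,\sigma_z\otimes\sigma_z\big).
\]
It commutes with SWAP. The evolution operators of the two-site Heisenberg model are of this form.

\subsection*{Almost idempotent channels}

The next lemma uses the standard functional calculus for approximate idempotents, cf.~\cite{KitaevApprox}.

\begin{lemma}\label{lem:idem}
Let $\Lambda$ be a unital, trace-preserving, positive map on $M$. Suppose that $|\Lambda^2-\Lambda|\le\eta\le1/16$ in a submultiplicative norm $|\cdot|$. Then either $|\Lambda-\Pi|\le2\eta$, or there is a traceless self-adjoint $x$ with $\|x\|_2=1$ and $\|\Lambda x-x\|_2\le2\eta$.
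\end{lemma}

\begin{proof}
Put $L=\Lambda-\Pi$, so that $L^2-L=\Lambda^2-\Lambda$. Each eigenvalue $\zeta$ of $L$ has $|\zeta|\,|1-\zeta|\le\eta$, and so lies within $2\eta$ of $0$ or of $1$.

If all eigenvalues are near $0$, then $L=g(L-L^2)$ with $g(t)=(1-\sqrt{1-4t})/2$. The Taylor coefficients of $g$ are nonnegative, so $|L|\le g(\eta)\le2\eta$.

Otherwise, take an eigenvector for an eigenvalue near $1$. It lies in the range of $L$, hence is traceless. Its real part or its imaginary part, normalized, is the required $x$.
\end{proof}

\section{Pentagon equation}\label{sec:pent}

A gate $T$ is a \emph{fusion operator} \cite{Street}, or multiplicative unitary, if
\begin{equation}\label{eq:pent}
T_{23}T_{12}=T_{12}T_{13}T_{23}.
\end{equation}
On a line of qudits, $T_{13}$ costs two SWAP gates, and the rule of Ref.~\cite{AKM} replaces the right-hand side by the left-hand side. For an arbitrary gate, the error of this replacement is the \emph{defect}
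\[
\eps(T)=\|T_{23}T_{12}-T_{12}T_{13}T_{23}\|.
\]
A global phase between the two sides can be absorbed into $T$, so nothing is lost by comparing operators rather than channels. Since five gates occur, $|\eps(T)-\eps(T')|\le5\|T-T'\|$.

The following classification is used only in Corollary~\ref{cor:class}.

\begin{theorem}[Baaj and Skandalis {\cite[Theorem 4.10]{BS}}]\label{thm:BS}
Let $T$ be a fusion operator on a finite-dimensional $V$. There are a finite-dimensional Hopf $C^*$-algebra $(H,\Delta)$, with the inner product of its Haar state, and a unitary identification $V\cong H\otimes\mathbb C^k$ with the following property. The gate $T$ acts by $x\otimes x'\mapsto\Delta(x)(1\otimes x')$ on the two copies of $H$, and trivially on the two copies of $\mathbb C^k$.
\end{theorem}

\subsubsection*{Digression: Yang--Baxter equation}

Every diagonal gate followed by SWAP satisfies $R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}$. The Yang--Baxter equation thus has continuous families of inequivalent unitary solutions. Theorem~\ref{thm:rigid} below shows that inequivalent solutions of the pentagon equation are instead separated by a universal gap.

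\section{Results}\label{sec:results}

Let $\mathcal P(V)$ denote the set of fusion operators on $V$.

\begin{theorem}[Stability]\label{thm:main}
There are universal constants $\eps_0,C,C'>0$ with the following property. If $V$ is finite-dimensional and $T$ is a gate with $\eps=\eps(T)\le\eps_0$, then there is $T'\in\mathcal P(V)$ with
\[
\|T-T'\|\le3\eps+C\eps^2 .
\]
Moreover, every gate satisfies $\ \eps(T)/5\le\mathrm{dist}(T,\mathcal P(V))\le C'\eps(T)$.
\end{theorem}

\begin{theorem}[Rigidity]\label{thm:rigid}
There is a universal $\eta_0>0$ with the following property. If $S,T\in\mathcal P(V)$ and $\eta=\|S-T\|\le\eta_0$, then $T=(u\otimes u)S(u\otimes u)^*$ for a unitary $u$ with $\|u-1\|\le3\eta+O(\eta^2)$.
\end{theorem}

In the proofs, $T$ is a gate whose defect $\eps$ is below a sufficiently small universal constant. The value $\eps=0$ is allowed.

\subsection*{Three channels}

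The gate defines three unital, trace-preserving, completely positive maps:
\[
E(x)=\tau_2(Tx_1T^*),\qquad F(x)=\tau_1(Tx_1T^*),\qquad G(x)=\tau_1(Tx_2T^*).
\]
The channel $F$ records what passes from the first wire to the second. Our first aim is to show that almost nothing does.

\begin{lemma}\label{lem:rel}
Let $p\in\{1,2,\infty\}$. The maps $E^2-E$, $F^2-F$, $G^2-G$, $EF-FE$ and $FG-GF$ have norm at most $2\eps$ on $(M,\|\cdot\|_p)$, also after adding any ancilla. The maps $FE-\Pi$ and $GF-\Pi$ have norm at most $12\eps$ on $(M,\|\cdot\|_p)$.
\end{lemma}

\begin{proof}
Put $x$ on one leg, conjugate by either side of \eqref{eq:pent}, and trace out all legs but one. This gives the following maps.
\[
\begin{array}{c|ccccc}
\text{input leg, output leg}&1,1&1,3&3,3&1,2&2,3\\ \hline
T_{23}T_{12}&E&F^2&G&EF&FG\\
T_{12}T_{13}T_{23}&E^2&F&G^2&FE&GF
\end{array}
\]
The first assertion now follows from \eqref{eq:Ad}. It implies that $FE$ and $GF$ are idempotent up to $6\eps$, so it remains to exclude the second alternative of Lemma~\ref{lem:idem} for them.

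For self-adjoint $x$ with $\|x\|_2=1$ we have
\begin{equation}\label{eq:fixed}
\|Tx_1T^*-x_2\|_2^2=2-2\tau(xF(x))\le2\|Fx-x\|_2 .
\end{equation}
In the same way, $\|Tx_1T^*-x_1\|_2^2\le2\|Ex-x\|_2$ and $\|Tx_2T^*-x_2\|_2^2\le2\|Gx-x\|_2$.

Suppose $FEx=x+O(\eps)$ in $\|\cdot\|_2$. The first assertion gives $Fx=x+O(\eps)$ and $Ex=x+O(\eps)$, whence $\|x_1-x_2\|_2=O(\sqrt\eps)$. The same conclusion follows from $GFx=x+O(\eps)$. But $\|x_1-x_2\|_2=\sqrt2$ when $x$ is traceless.
\end{proof}

Let $K$ be $M$ regarded as a Hilbert space with inner product $\tau(x^*x')$. Take a Schmidt decomposition in $K\otimes K$,
\[
T=\sum_i\sqrt{\lambda_i}\;a_i\otimes b_i,\qquad \lambda_i\ge0,\qquad\sum_i\lambda_i=1,
\]
where $(a_i)$ and $(b_i)$ are orthonormal bases. Then $E(x)=\sum_i\lambda_ia_ixa_i^*$ and $G(x)=\sum_i\lambda_ib_ixb_i^*$. Unitarity of $T$ gives
\begin{equation}\label{eq:kraus}
\sum_i\lambda_ia_ia_i^*=\sum_i\lambda_ia_i^*a_i=\sum_i\lambda_ib_ib_i^*=\sum_i\lambda_ib_i^*b_i=1 .
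\end{equation}

We embed $M$ in $\mathrm{End}(K)$ by left multiplication, which amounts to adding an ancilla. Thus any one leg of a circuit may act on $K$, and $E,G$ extend to $\mathrm{End}(K)$. On that leg we use the unnormalized trace $\Tr$, and on the other legs $\tau$. The resulting Schatten norms are written $\tn{\cdot}_p$.

Let $\Omega=|1\rangle\langle1|\in\mathrm{End}(K)$, and define
\[
y=\sum_i\sqrt{\lambda_i}\,|a_i^*\rangle\langle a_i^*|,\qquad z=\sum_i\sqrt{\lambda_i}\,|b_i^*\rangle\langle b_i^*| .
\]
Then $y^2=E^\dagger(\Omega)$ and $z^2=G^\dagger(\Omega)$. By \eqref{eq:kraus}, $\Tr(y^2x)=\Tr(z^2x)=\tau(x)$ for $x\in M$. Consequently, whichever leg carries $y$ or $z$,
\begin{equation}\label{eq:bal}
\tn{yX}_2=\tn{Xy}_2=\tn{zX}_2=\tn{Xz}_2=\|X\|_2\qquad(X\in M^{\otimes n}).
\end{equation}

\begin{lemma}\label{lem:flat}
We have $\tn{[y_1,T]}_2=o(1)$ and $\tn{[z_2,T]}_2=o(1)$.
\end{lemma}

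\begin{proof}
We show that the Schmidt spectrum is almost flat. Let $m>0$ be a median of $\lambda_i$ when $i$ is drawn with probability $\lambda_i$. Put
\[
f(s)=\frac{s}{s+m},\qquad f_i=f(\lambda_i),\qquad T^f=\sum_if_i\sqrt{\lambda_i}\,a_i\otimes b_i .
\]

\emph{Step 1.} The coefficient of $a_j\otimes b_i\otimes b_k$ in the unit vector $T_{12}T_{13}\in K^{\otimes3}$ has squared modulus
\[
P(i,k,j)=\lambda_i\lambda_k|\langle a_j,a_ia_k\rangle|^2 .
\]
Let $q$ be the $j$-marginal of this probability distribution. It is the diagonal of the reduced state of $T_{12}T_{13}$ on the first factor. The vector $T_{23}T_{12}T_{23}^*$ is within $\eps$ of $T_{12}T_{13}$ and has reduced state $\sum_j\lambda_j|a_j\rangle\langle a_j|$. Hence $\sum_j|q_j-\lambda_j|\le2\eps$.

The $(i,j)$-marginal of $P$ is $\lambda_i\mu_{ij}$, where $\mu_{ij}=\sum_k\lambda_k|\langle a_j,a_ia_k\rangle|^2$ is doubly stochastic by \eqref{eq:kraus}. Put $r_{ij}=(\lambda_i+m)/(\lambda_j+m)$. Then $\sum_{ij}\mu_{ij}\log r_{ij}=0$, so
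\[
m\sum_{ij}\mu_{ij}(r_{ij}-1-\log r_{ij})=\sum_j\frac{m\,(q_j-\lambda_j)}{\lambda_j+m}\le2\eps .
\]
Since $f_i-f_j=m(r_{ij}-1)/(\lambda_i+m)$ and $|f_i-f_j|\le1$,
\[
\lambda_i(f_i-f_j)^2\le m\min\{|r_{ij}-1|,|r_{ij}-1|^2\}\le4m(r_{ij}-1-\log r_{ij}).
\]
Thus $\mathbb E_P(f_i-f_j)^2\le8\eps$. The same argument applies to the $(k,j)$-marginal, and gives $\mathbb E_P(f_k-f_j)^2\le8\eps$. Therefore
\begin{equation}\label{eq:f1}
\|T^f_{12}T_{13}-T_{12}T^f_{13}\|_2^2=\mathbb E_P(f_i-f_k)^2\le32\eps .
\end{equation}

Now repeat this for $T_{13}T_{23}$, which is within $\eps$ of $T_{12}^*T_{23}T_{12}$. We use the third factor and the distribution $P'(i,k,j)=\lambda_i\lambda_k|\langle b_j,b_ib_k\rangle|^2$, and obtain
\begin{equation}\label{eq:f2}
\|T^f_{13}T_{23}-T_{13}T^f_{23}\|_2^2\le32\eps .
\end{equation}

\emph{Step 2.} Put $Y=T^*T^f$. By \eqref{eq:f1}, $Y_{12}$ is within $\sqrt{32\eps}$ of $(T^fT^*)_{13}$. Applying $\tau_3$ shows that $Y$ is within $\sqrt{32\eps}$ of $M\otimes1$. By \eqref{eq:f2}, $Y_{13}$ is within $\sqrt{32\eps}$ of $(T^fT^*)_{23}$, so $Y$ is equally close to $1\otimes M$.

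The orthogonal projections onto these two subspaces commute, and their product projects onto the scalars. Hence, with $c=\tau(Y)=\sum_i\lambda_if_i$,
\[
\sum_i\lambda_i(f_i-c)^2=\|T^f-cT\|_2^2=\|Y-c\|_2^2\le128\eps .
\]
As $1/2$ is a median of $f_i$, this forces $c=1/2+O(\sqrt\eps)$. So $\lambda_i/m=1+o(1)$ outside a set of $\lambda$-probability $o(1)$.

\emph{Step 3.} Under $P$, the index $i$ has law $\lambda$ and $j$ has law $q$. Thus $\lambda_j/\lambda_i=1+o(1)$ with probability $1-o(1)$, and
\[
\Tr\big(yE^\dagger(y)\big)=\sum_{ij}\mu_{ij}\sqrt{\lambda_i\lambda_j}=\mathbb E_P\sqrt{\lambda_j/\lambda_i}\ge1-o(1).
\]
Finally, $\tn{[y_1,T]}_2^2=2-2\Tr(yE^\dagger(y))$. The proof for $z$ is the same, with $P'$ and $G$.
\end{proof}

\begin{proposition}\label{prop:mix}
We have $\|F-\Pi\|_{\cb}\le4\eps$ and $\|F^\dagger-\Pi\|_{\cb}\le4\eps$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rel} and duality, both $F$ and $F^\dagger$ are idempotent up to $2\eps$ in $\|\cdot\|_{\cb}$. If either bound fails, Lemma~\ref{lem:idem} gives a traceless self-adjoint $x$ with $\|x\|_2=1$ and $\tau(xF(x))\ge1-4\eps$. We derive a contradiction. In this proof, $\approx$ means that the difference is $o(1)$ in the stated norm.

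\emph{Step 1: a state that passes from the first wire to the second.}
By \eqref{eq:fixed}, $Tx_1T^*\approx x_2$ in $\|\cdot\|_2$. Subtract from $x$ a median of its eigenvalues. The result has $2$-norm at least $1$, and its positive and negative parts each have support of trace at most $1/2$. Let $w$ be the part with the larger $2$-norm, normalized.

The map $X\mapsto X_+$ is a $\|\cdot\|_2$-contraction on self-adjoint matrices. Together with Cauchy--Schwarz, this gives
\begin{equation}\label{eq:w}
w\ge0,\qquad\|w\|_2=1,\qquad\tau(w)\le2^{-1/2},\qquad\|Tw_1-w_2T\|_2=o(1).
\end{equation}
Put $\omega=w^2$. In $\|\cdot\|_1$ we have $T\omega_1T^*\approx\omega_2$, hence $F\omega\approx\omega\approx F^\dagger\omega$. Lemma~\ref{lem:rel} then gives, again in $\|\cdot\|_1$,
\begin{equation}\label{eq:spread}
G\omega\approx GF\omega\approx1,\qquad E^\dagger\omega\approx(FE)^\dagger\omega\approx1 .
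\end{equation}

For $\nu\ge0$ in $M$, define
\[
\phi(\nu)=\tn{[y_1,T]\,\nu_2^{1/2}}_2^2,\qquad\psi(\nu)=\tn{[z_2,T]\,\nu_1^{1/2}}_2^2 .
\]
These extend to positive linear functionals, which are bounded by $4\tau$ because of \eqref{eq:bal}. By Lemma~\ref{lem:flat}, $\phi(1)$ and $\psi(1)$ are $o(1)$. So \eqref{eq:spread} yields
\begin{equation}\label{eq:phipsi}
\phi(E^\dagger\omega)=o(1),\qquad\psi(G\omega)=o(1).
\end{equation}

\emph{Step 2: the first wire does not detect $\omega$ on the second input.}
By \eqref{eq:bal} and \eqref{eq:phipsi},
\[
\tn{[y_1,T_{12}T_{13}w_2]}_2\le\tn{[y_1,T_{23}T_{12}T_{23}^*w_2]}_2+2\eps=\phi(E^\dagger\omega)^{1/2}+2\eps=o(1).
\]
The commutator on the left equals $[y_1,T_{12}w_2]T_{13}+T_{12}w_2[y_1,T_{13}]$, and its second term has norm $\phi(1)^{1/2}$. Hence $y_1Tw_2\approx Tw_2y_1$ in $\tn{\cdot}_2$, and both sides have norm $1$.

Let $E_\omega(X)=\tau_2(T(X\otimes\omega)T^*)$. Multiply each side of the last relation on the left by its adjoint, and apply $\tau_2$. This gives $E_\omega^\dagger(y^2)\approx y^2$, that is,
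\[
E_\omega^\dagger E^\dagger(\Omega)\approx E^\dagger(\Omega)\quad\text{in }\tn{\cdot}_1 .
\]
Let $J$ be the antiunitary $v\mapsto v^*$ on $K$. For a completely positive map $\Lambda$ on $M$, a Kraus decomposition shows that $J\Lambda^\dagger(\Omega)J=\Lambda(\Omega)$. Therefore $EE_\omega(\Omega)\approx E(\Omega)$.

On the other hand, the pentagon relation and $T_{23}^*\omega_3T_{23}\approx\omega_2$ give
\begin{align*}
EE_\omega(\Omega)&=\tau_2\tau_3\big(T_{12}T_{13}(\Omega\otimes1\otimes\omega)T_{13}^*T_{12}^*\big)\\
&\approx\tau_2\tau_3\big(T_{12}T_{23}^*(\Omega\otimes1\otimes\omega)T_{23}T_{12}^*\big)\approx E_\omega(\Omega).
\end{align*}
We conclude that $E_\omega(\Omega)\approx E(\Omega)$ in $\tn{\cdot}_1$.

\emph{Step 3: a lower bound.}
The states $E_\omega(\Omega)$ and $E(\Omega)$ are the reductions to the first factor of the unit vectors $Tw_2$ and $T$ in $K\otimes K$. By the Fuchs--van de Graaf inequality, their fidelity is $1-o(1)$. By Uhlmann's theorem \cite{Watrous}, this fidelity is the trace norm of
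\[
\Tr_1|Tw_2\rangle\langle T|=\sum_i\lambda_i|b_iw\rangle\langle b_i|=G\big(|w\rangle\langle1|\big).
\]
Lemma~\ref{lem:rel} lets us replace $G$ by $G^2$ at a cost of $2\eps$. Moreover,
\[
J\,G^2\big(|w\rangle\langle1|\big)J=\sum_{ik}\lambda_i\lambda_k|wb_i^*b_k^*\rangle\langle b_i^*b_k^*|=w\,G^\dagger(z^2).
\]
Thus
\begin{equation}\label{eq:lower}
\tn{w\,G^\dagger(z^2)}_1\ge1-o(1).
\end{equation}

\emph{Step 4: an upper bound.}
Let $R=T_{13}w_3T_{23}$, so that $\|R\|_2=1$. By \eqref{eq:w} and the pentagon relation,
\[
R\approx T_{13}T_{23}w_2\approx T_{12}^*T_{23}T_{12}w_2\quad\text{in }\|\cdot\|_2 .
\]
Using \eqref{eq:bal} and \eqref{eq:phipsi}, we get
\[
\tn{[z_3,R]}_2\le\tn{[z_3,T_{23}]T_{12}w_2}_2+o(1)=\psi(G\omega)^{1/2}+o(1)=o(1).
\]
By \eqref{eq:bal}, the operators $G(z)w=\tau_1(Tz_2T^*w_2)$ and $wG^\dagger(z)=\tau_1(w_2T^*z_2T)$ have $\tn{\cdot}_2$-norm at most $1$. Their inner product is
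\[
\Tr\big(wG(z)wG^\dagger(z)\big)=(\tau\otimes\tau\otimes\Tr)(Rz_3R^*z_3)=1-\tfrac12\tn{[z_3,R]}_2^2=1-o(1).
\]
Hence $wG^\dagger(z)\approx G(z)w$ in $\tn{\cdot}_2$. Lemma~\ref{lem:flat} also gives $z_2T\approx Tz_2$ and $G(z)\approx z$ in that norm.

We have $\tn{w_2T^*z_2}_2=\tn{z}_2=\tn{wz}_2=1$. H\"older's inequality therefore gives, in $\tn{\cdot}_1$,
\[
wG^\dagger(z^2)=\tau_1(w_2T^*z_2\cdot z_2T)\approx\tau_1(w_2T^*z_2\cdot Tz_2)=wG^\dagger(z)\,z\approx G(z)\,wz\approx zwz .
\]
But $\tn{zwz}_1=\Tr(z^2w)=\tau(w)\le2^{-1/2}$. This contradicts \eqref{eq:lower} once $\eps$ is below a universal constant.
\end{proof}

\subsection*{Linearizing the pentagon equation}

Put $\delta(x)=Tx_1T^*$ and $U_n=T_{12}T_{13}\cdots T_{1,n+1}$. For $n\ge1$, define unital $*$-homomorphisms $\partial_0,\dots,\partial_{n+2}\colon M^{\otimes n}\to M^{\otimes(n+1)}$ by
\[
\partial_0X=U_n(1\otimes X)U_n^*,\qquad\partial_1X=1\otimes X,\qquad\partial_{n+2}X=X\otimes1,
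\]
and, for $2\le i\le n+1$, by letting $\partial_i$ apply $\delta$ to leg $i-1$. Let $\dd=\sum_i(-1)^i\partial_i$.

The adjoints of $\partial_1,\partial_2,\partial_3$ each remove one leg:
\[
e_1X=\tau_1X,\qquad e_2X=\tau_2(T_{12}^*XT_{12}),\qquad e_3X=\tau_3(T_{23}^*XT_{23}).
\]
Define
\begin{equation}\label{eq:h}
Q=e_1\partial_0+\partial_0e_1,\qquad\hh=e_2Q-e_1 .
\end{equation}
The map $\hh$ preserves adjoints and satisfies $\|\hh X\|\le3\|X\|$.

In this subsection, $\simeq$ between operators, or between maps, means a difference of $O(\eps)$ in the operator norm, or in the norm it induces. Only a bounded number of legs will occur.

\begin{lemma}\label{lem:dd}
For $i<j$ we have $\partial_j\partial_i\simeq\partial_i\partial_{j-1}$. In particular, $\dd^2\simeq0$.
\end{lemma}

\begin{proof}
For $i\ge1$, the relation is either exact by inspection or reads $(\id\otimes\delta)\delta\simeq(\delta\otimes\id)\delta$. The latter follows by conjugating $x_1$ with the two sides of \eqref{eq:pent}.

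Let $i=0$ and $X\in M^{\otimes n}$. The cases $j=2$ and $j=n+3$ are exact. For $3\le j\le n+2$, the relation $(\id\otimes\delta)(T)\simeq T_{12}T_{13}$ gives $\partial_jU_n\simeq U_{n+1}$. Since $\partial_j(1\otimes X)=1\otimes\partial_{j-1}X$, the claim follows.

For $j=1$, the operator $\partial_0\partial_0X$ is the conjugate of $1\otimes1\otimes X$ by
\[
T_{12}(T_{13}T_{23})\cdots(T_{1,n+2}T_{2,n+2})\simeq T_{23}\cdots T_{2,n+2}\,T_{12}.
\]
As $T_{12}$ commutes with $1\otimes1\otimes X$, we get $\partial_0\partial_0X\simeq\partial_1\partial_0X$.
\end{proof}

\begin{proposition}\label{prop:hom}
On $M^{\otimes2}$ and on $M^{\otimes3}$ we have $\dd\hh+\hh\dd\simeq\id$.
\end{proposition}

\begin{proof}
We first check the following relations on $M^{\otimes n}$ for $2\le n\le4$:
\begin{align}
e_1\partial_1&=\id,& e_1\partial_j&\simeq\partial_{j-1}e_1\quad(j\ge2),\label{eq:r1}\\
e_2\partial_2&=\id,& e_2\partial_j&\simeq\partial_{j-1}e_2\quad(j\ge3),\label{eq:r2}\\
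e_2\partial_j&\simeq\partial_je_1,& e_3\partial_j&\simeq\partial_je_2\qquad(j=0,1).\label{eq:r3}
\end{align}
All but four of them are exact and follow directly from the definitions.

Two of the four are Proposition~\ref{prop:mix}. Indeed, $e_1\partial_2=F\otimes\id$ and $e_2\partial_1=F^\dagger\otimes\id$, while $\partial_1e_1=\Pi\otimes\id$.

The third is $e_2\partial_3\simeq\partial_2e_2$. We suppress the legs that are not involved and put $Y=T^*XT$. From $T_{12}^*T_{23}\simeq T_{13}T_{23}T_{12}^*$ and Proposition~\ref{prop:mix}, we get, for $\|X\|\le1$,
\begin{align*}
e_2\partial_3X&=\tau_2(T_{12}^*T_{23}X_{12}T_{23}^*T_{12})\simeq\tau_2(T_{13}T_{23}Y_{12}T_{23}^*T_{13}^*)\\
&=T\,(\id\otimes F)(Y)\,T^*\simeq T(\tau_2Y\otimes1)T^*=\partial_2e_2X .
\end{align*}
The fourth is $e_3\partial_0\simeq\partial_0e_2$. It follows from $T_{23}^*U_n\simeq T_{12}T_{14}\cdots T_{1,n+1}T_{23}^*$.

Now put $D=\partial_0-\partial_1$. By \eqref{eq:r3}, $De_1\simeq e_2D$ and $De_2\simeq e_3D$. Summing \eqref{eq:r1} and \eqref{eq:r2} with signs gives
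\begin{align}
e_1\dd+\dd e_1&\simeq Q-\id,\label{eq:s1}\\
e_2\dd+\dd e_2&\simeq\id+e_2D+De_2\simeq\id+(e_2+e_3)D .\label{eq:s2}
\end{align}
By Lemma~\ref{lem:dd}, $D\partial_0\simeq0$, and so $DQ\simeq e_2D\partial_0+D\partial_0e_1\simeq0$. By \eqref{eq:s1} and $\dd^2\simeq0$, we also have $\dd Q\simeq Q\dd$. Therefore
\[
\dd\hh+\hh\dd\simeq(\dd e_2+e_2\dd)Q-(\dd e_1+e_1\dd)\simeq Q-(Q-\id)=\id .\qedhere
\]
\end{proof}

\subsection*{Correcting a gate}

Consider the unitary
\[
Z(T)=T_{12}T_{13}T_{23}T_{12}^*T_{23}^*,\qquad\text{for which }\|Z(T)-1\|=\eps(T).
\]
Let $\beta\in M^{\otimes2}$ be anti-Hermitian with $\|\beta\|\le1$, and replace $T$ by $e^\beta T$. To first order, this multiplies $T_{12}T_{13}T_{23}$ on the left by $1+\partial_4\beta+\partial_2\beta+\partial_0\beta$. It multiplies $T_{23}T_{12}$ on the left by $1+\partial_1\beta+\partial_3\beta$. Hence
\begin{equation}\label{eq:lin}
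Z(e^\beta T)=Z(T)+\dd\beta+O(\|\beta\|^2+\eps\|\beta\|).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $Z=Z(T)$. On four legs, its images are
\begin{align*}
\partial_0Z&=U_3Z_{234}U_3^*,&\partial_1Z&=Z_{234},&\partial_2Z&=T_{12}Z_{134}T_{12}^*,\\
\partial_3Z&=T_{23}Z_{124}T_{23}^*,&\partial_4Z&=T_{34}Z_{123}T_{34}^*,&\partial_5Z&=Z_{123}.
\end{align*}
We reduce the circuit $B=T_{12}T_{13}T_{14}T_{23}T_{24}T_{34}$ in two ways. Both use only the exact identity $T_{ij}T_{ik}T_{jk}=Z_{ijk}T_{jk}T_{ij}$ and the fact that gates on disjoint legs commute. The first way is
\begin{align*}
B&=(\partial_0Z)\,T_{12}T_{13}T_{14}T_{34}T_{23}=(\partial_0Z)(\partial_2Z)\,T_{34}T_{12}T_{13}T_{23}\\
&=(\partial_0Z)(\partial_2Z)(\partial_4Z)\,T_{34}T_{23}T_{12}.
\end{align*}
The second way is
\begin{align*}
B&=(\partial_5Z)\,T_{23}T_{12}T_{14}T_{24}T_{34}=(\partial_5Z)(\partial_3Z)\,T_{23}T_{24}T_{34}T_{12}\\
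&=(\partial_5Z)(\partial_3Z)(\partial_1Z)\,T_{34}T_{23}T_{12}.
\end{align*}
Put $\alpha=(Z-Z^*)/2$, so that $\|\alpha\|\le\eps$ and $Z=1+\alpha+O(\eps^2)$. Comparing the two expressions for $B$ gives $\dd\alpha=O(\eps^2)$.

Let $\beta=-\hh\alpha$. It is anti-Hermitian and $\|\beta\|\le3\eps$. By Proposition~\ref{prop:hom},
\[
\dd\beta=-\alpha+\hh\dd\alpha+O(\eps^2)=-\alpha+O(\eps^2).
\]
By \eqref{eq:lin}, the gate $e^\beta T$ has defect at most $C_1\eps^2$ for a universal $C_1$. Its distance from $T$ is at most $3\eps$.

Choose $\eps_0\le1/(2C_1)$ small enough for the preceding results to hold. Iterate the construction, forming $\hh$ from the current gate at each step. The defects satisfy $\eps^{(k+1)}\le C_1(\eps^{(k)})^2\le\eps^{(k)}/2$. The gates therefore converge to a fusion operator $T'$, and
\[
\|T-T'\|\le3\sum_k\eps^{(k)}\le3\eps+6C_1\eps^2 .
\]
If $\eps(T)>\eps_0$, the identity gate is a fusion operator at distance at most $2\le2\eps(T)/\eps_0$. The lower bound on the distance holds because the defect is $5$-Lipschitz.
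\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Form $\dd$ and $\hh$ from $T$. Since $\eps(T)=0$, Proposition~\ref{prop:hom} holds exactly. Write $S=e^\beta T$ with $\beta$ anti-Hermitian and $\|\beta\|=\eta+O(\eta^2)$. By \eqref{eq:lin}, $\dd\beta=O(\eta^2)$.

The anti-Hermitian operator $\gamma=\hh\beta\in M$ therefore satisfies $\|\gamma\|\le3\|\beta\|$ and $\dd\gamma=\beta+O(\eta^2)$. Explicitly, $\dd\gamma=T(\gamma_1+\gamma_2)T^*-\gamma_1-\gamma_2$. Hence
\[
(e^\gamma\otimes e^\gamma)\,S\,(e^\gamma\otimes e^\gamma)^*=(1+\beta-\dd\gamma)T+O(\eta^2)=T+O(\eta^2).
\]
The left-hand side is again a fusion operator, so we can iterate. The product of the successive unitaries $e^\gamma$ converges to the required $u$.
\end{proof}

\subsection*{Transpiling quantum circuits}

We can now describe the gates that admit the pentagon rule approximately.

\begin{corollary}\label{cor:class}
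Let $\eps=\eps(T)\le\eps_0$ and $\kappa=3\eps+C\eps^2$.
\begin{enumerate}
\item The gate $T$ is within $\kappa$ of one of the gates in Theorem~\ref{thm:BS}.
\item If $\dim V$ is prime, then $T$ is within $\kappa$ of the identity or of $(u\otimes u)\,\mathrm{SUM}\,(u\otimes u)^*$ for some unitary $u$.
\item If $\dim V=2$, any circuit on $n\ge2$ qubits made of $L$ copies of $T$ is within $L\kappa$ of a circuit with $O(n^2/\log n)$ CNOT gates and two layers of one-qubit gates.
\end{enumerate}
\end{corollary}

\begin{proof}
The first part combines Theorems~\ref{thm:main} and~\ref{thm:BS}.

If $\dim V=N$ is prime, then $\dim H$ is $1$ or $N$. A complex Hopf algebra of prime dimension $N$ is the group algebra of $\mathbb Z_N$ \cite{Zhu}, and its fusion operator is SUM.

For the third part, replace each $T$ by $T'$. The new circuit is trivial, or is a CNOT circuit conjugated by $u^{\otimes n}$. Every CNOT circuit can be rewritten with $O(n^2/\log n)$ CNOT gates on arbitrary pairs of qubits \cite{PMH}.
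\end{proof}

Repeated use of an approximate rule seems to add an error at every step. The next statement shows that the total error is controlled by the initial and final circuits alone.

\begin{corollary}
Let $T$ and $\kappa$ be as above. Consider two circuits, on any number of qudits, containing $L$ and $L'$ copies of $T^{\pm1}$. Suppose that they agree whenever $T$ is replaced by a fusion operator. Then they differ by at most $(L+L')\kappa$ in operator norm. In particular, this holds if one is obtained from the other by any number of pentagon moves.
\end{corollary}

\begin{proof}
Replace $T$ by $T'$ in both circuits.
\end{proof}

For the gates examined in Ref.~\cite{AKM}, a direct argument gives explicit constants with no smallness assumption.

\begin{proposition}\label{prop:A}
If $T$ commutes with SWAP, then $\|T-1\|/7\le\eps(T)\le5\|T-1\|$. This applies to every $A$ gate, and to two-site Heisenberg evolution for any spin.
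\end{proposition}

\begin{proof}
Put $a=T_{12}$, $b=T_{13}$ and $c=T_{23}$. Permuting the three legs permutes $a,b,c$ in all six ways. So $\|rp-pqr\|=\eps$ for every ordering $(p,q,r)$ of them.

In the chain $ab,\ bca,\ caba,\ abcba$, consecutive terms differ by $\eps$. Hence $\|cba-1\|\le3\eps$. As $\|ac-cba\|=\eps$, we get $\|ac-1\|\le4\eps$, and by symmetry $\|cb-1\|\le4\eps$. Thus
\[
\|a-1\|\le\|a-cba\|+\|cba-1\|\le7\eps .
\]
The upper bound follows from $\eps(1)=0$.
\end{proof}

\begin{remark}
The parameters $c_1=c_2=0$, $c_3=-2\pi k$ found in Ref.~\cite{AKM} give $A=(-1)^k$. For odd $k$, Eq.~\eqref{eq:pent} then holds only up to a global sign. Proposition~\ref{prop:A} shows that $A=1$ is the only exact solution in this family.
\end{remark}

\section{Summary and Conclusion}

We have shown that the error of the pentagon rewriting rule equals, up to universal factors, the distance from the gate to an exact solution. Allowing a small error therefore produces only perturbations of the gates that come from finite quantum groups, however large the qudits are. For qubits, the only nontrivial candidate is CNOT in a rotated basis. Other gates require a composite local dimension, or are versions of SUM.

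Some questions remain. We have not computed $\eps_0$, $\eta_0$, $C$ or $C'$, and we do not know whether the leading constant $3$ can be lowered. Our proof uses the operator norm, which measures the worst-case error of a circuit. It does not settle the analogous question for the normalized Hilbert--Schmidt norm, which measures the average error. It also relies on the trace, and so says nothing about infinite-dimensional systems.

\end{document}
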